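# Suppression of magnetic, electric and thermal dephasing of the diamond NV center by a static tilted magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that a static magnetic field can protect an electron-spin transition of the nitrogen-vacancy (NV) center against magnetic, electric, strain and thermal noise at once. For the electron spin alone this is impossible. Near the ground-state level anticrossing, however, a spin-1/2 nucleus with any hyperfine tensor of rank at least two yields a pair of eigenstates with the same reduced electron state. We construct these states and the field that produces them. For a first-shell ¹³C nucleus, the field is about 1051 gauss along the NV axis and 13 gauss across it. The frequency noise from the spin bath of a type Ib sample is then 17 times below the optimum of the transverse-field method, and the sensitivity to transverse strain is about 80 times smaller. For a spin-1 nucleus with suitable couplings, the second-order response vanishes as well.

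---

A superposition of two energy levels dephases when the environment can tell the levels apart. The environment of a solid-state spin does so through magnetic fields, electric fields, strain and temperature. A working point that hides the levels from one of these is of limited use if it exposes them to another.

The NV center in diamond illustrates the difficulty. Its ground state is a spin triplet with an axial zero-field splitting $D=2870$ MHz and a small transverse splitting $E$ [1]. Paramagnetic impurities couple to its magnetic moment, while charges, strain and temperature modulate $D$ and $E$. The levels $m_s=0$ and $m_s=-1$ meet near 1024 gauss, at the ground-state level anticrossing (GSLAC).

Pulse sequences and continuous driving can suppress all of these noise sources [2,3], but they require control fields whose own fluctuations must be managed. Static methods avoid this cost. Shin *et al.* [4] used a transverse field of about 25 gauss to double the coherence time in an electron spin bath. They calculated an eightfold reduction of the frequency noise, corresponding to a possible gain of about 60. Related working points at zero axial field have been studied in Refs. [5–8], and Jamonneau *et al.* [6] showed that such a point trades magnetic noise for electric noise.

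Hyperfine coupling offers other static working points, with zero first-order Zeeman shift. These are established in rare-earth ions, silicon donors and group-IV color centers [9–12]. For anisotropic couplings at nonzero field they are usually located numerically [13]. The two studies closest to ours concern NV centers with first-shell ¹³C nuclei. Rao and Suter [14] lengthened $T_2^*$ five- to sevenfold at low-field anticrossings, on microwave lines that still follow $D$. Parker *et al.* [15] noted field-insensitive points near the GSLAC of ¹³C-enriched diamond in an axial field, and observed narrow but weakly allowed lines at lower fields.

Here we first derive limits that hold for any static protection of the bare electron spin. We then pass these limits with a strongly allowed electron-nuclear transition, which we construct for a general hyperfine tensor. Finally, we give a static working point whose leading response is of third order. All results are analytical, and the numbers are evaluations of the formulas with published parameters.

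We set $\hbar=1$, quote frequencies divided by $2\pi$, and write $\boldsymbol\beta=\gamma\mathbf B$ with $\gamma=2.8025$ MHz/gauss. The electron Hamiltonian is

$$H=DS_z^2+E(S_x^2-S_y^2)+\boldsymbol\beta\cdot\mathbf S+V(t),\tag{1}$$

where the noise $V$ is an arbitrary weak operator on the electron spin, slow compared with the level spacings. Its magnetic part is $\mathbf b\cdot\mathbf S$. This part shifts the frequency $\nu$ between nondegenerate eigenstates $|p\rangle$ and $|q\rangle$ by $\mathbf g\cdot\mathbf b+\mathbf b^{T}K\mathbf b+O(b^3)$. For independent Gaussian components of standard deviation $b_0$, these two terms have variance

$$w^2=b_0^2|\mathbf g|^2+2b_0^4\,\mathrm{Tr}K^2.\tag{2}$$

We use $w$ to compare working points. An ordinary transition in a parallel field has $w=b_0$.

No transition of the bare electron spin is insensitive to every $V$. To see this, let $T_1,\dots,T_8$ be the three spin and five quadrupole operators, normalized by $\mathrm{Tr}\,T_iT_j=2\delta_{ij}$. The slope of $\nu$ in channel $i$ is $g_i=\langle p|T_i|p\rangle-\langle q|T_i|q\rangle$, so that $|p\rangle\langle p|-|q\rangle\langle q|=\frac12\sum_i g_iT_i$. Squaring and taking the trace gives

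$$\sum_{i=1}^{8}g_i^2=4.\tag{3}$$

Static fields and strain can therefore only move sensitivity from one channel to another.

The magnetic slope obeys a separate bound. Let $|r\rangle$ be the third eigenstate and $\boldsymbol\mu_k=\langle k|\mathbf S|k\rangle$. In the Cartesian basis a state is a complex three-vector $\mathbf p$, with $\boldsymbol\mu_p=-i\,\mathbf p^*\times\mathbf p$. Orthogonality, $\mathbf p^*\cdot\mathbf q=0$, gives $\boldsymbol\mu_p\cdot\boldsymbol\mu_q=-|\mathbf p\cdot\mathbf q|^2\le0$. Since $\mathbf S$ is traceless,

$$|\boldsymbol\mu_r|=|\boldsymbol\mu_p+\boldsymbol\mu_q|\le|\boldsymbol\mu_p-\boldsymbol\mu_q|=|\mathbf g|.$$

In terms of the unperturbed energies $E_k$,

$$2\boldsymbol\beta=\mathrm{Tr}(H\mathbf S)=\tfrac12(E_p-E_q)\,\mathbf g+\left[E_r-\tfrac12(E_p+E_q)\right]\boldsymbol\mu_r .$$

The magnitudes of the two coefficients add up to at most the total width $W$ of the spectrum. Hence

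$$|\mathbf g|\ge 2|\boldsymbol\beta|/W\tag{4}$$

for every field direction, strain and transition. At weak field $W\simeq D$, so the residual slope $2\beta/D$ found in Ref. [4] cannot be improved at that field strength.

Equation (4) also determines how small $w$ can be made when $E\ll D$. Achieving $w\ll b_0$ requires $\beta\ll D$. In that regime the upper two levels lie at $\pm(\beta_z^2+|\tilde E|^2)^{1/2}$ about their mean, with $|\tilde E|\le E+\beta^2/2D$ [4]. A small $g_z$ requires $|\beta_z|\ll|\tilde E|$, and then $|K_{zz}|\ge1/(2|\tilde E|)$ to leading order for all three transitions. With $y=\beta^2/D$, it follows to the same order that

$$w^2\ge\min_{y\ge0}\left[\frac{4b_0^2y}{D}+\frac{2b_0^4}{(2E+y)^2}\right]=\frac{b_0^2}{D}\left[6(b_0^2D)^{1/3}-8E\right].\tag{5}$$

The last form holds for $2E\le(b_0^2D)^{1/3}$. For larger $E$ the minimum is $b_0^4/2E^2$, at zero field.

The sample of Ref. [4] has $b_0=0.7$ MHz and $E=4.85$ MHz. Equation (5) then gives $w=70$ kHz, attained at a transverse field of 23 gauss. The field used in that work was thus already close to optimal, and further progress requires a larger Hilbert space.

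A nuclear spin supplies this space. Two orthogonal electron-nuclear states can have the same reduced electron density matrix, and every $V$ then shifts them equally at first order. We call two such eigenstates a *protected pair*. The task is to produce one with a magnetic field alone.

Near the GSLAC we retain $m_s=0$ and $-1$, with Pauli operators $\boldsymbol\sigma$ such that $S_{x,y}=\sigma_{x,y}/\sqrt2$ and $S_z=(\sigma_z-1)/2$. The level $m_s=+1$ is restored below. We add a spin-1/2 nucleus, $\mathbf I=\boldsymbol\tau/2$, with Hamiltonian $\mathbf S\cdot A\cdot\mathbf I-\gamma_n\mathbf B\cdot\mathbf I$. Up to a constant, the static Hamiltonian becomes

$$H_0=\mathbf u\cdot\boldsymbol\sigma+\mathbf n\cdot\boldsymbol\tau+\sum_{ij}J_{ij}\sigma_i\tau_j,\tag{6}$$

$$\mathbf u=\left(\frac{\beta_x}{\sqrt2},\frac{\beta_y}{\sqrt2},\frac{\beta_z-D}{2}\right),\qquad n_j=-\frac{A_{zj}}4-\frac{\gamma_nB_j}2,\qquad J=\mathrm{diag}\left(\tfrac1{\sqrt8},\tfrac1{\sqrt8},\tfrac14\right)A.$$

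The field sets $\mathbf u$ freely. We evaluate the small nuclear Zeeman term at the working field and treat $\mathbf n$ as fixed.

We now show that whenever $A$ has rank at least two, some $\mathbf u$ gives a protected pair joined by an electron-spin transition. Choose right-handed frames $\{\mathbf e_i\}$ for the electron and $\{\mathbf f_j\}$ for the nucleus. Numerical indices refer to these frames, so that $J_{ij}=\mathbf e_i\cdot J\mathbf f_j$. With arrows denoting eigenstates of $\sigma_3$ and $\tau_3$, define the orthonormal basis

$$\begin{aligned}|p\rangle&=\cos\tfrac\chi2|{\uparrow\uparrow}\rangle-\sin\tfrac\chi2|{\downarrow\downarrow}\rangle,&|q\rangle&=\tau_1|p\rangle,\\|p'\rangle&=\sin\tfrac\chi2|{\uparrow\uparrow}\rangle+\cos\tfrac\chi2|{\downarrow\downarrow}\rangle,&|q'\rangle&=\tau_1|p'\rangle.\end{aligned}\tag{7}$$

The states $|p\rangle$ and $|q\rangle$ differ by a nuclear rotation, so their reduced electron states coincide. With $m=\cos\chi$ and $s=\sin\chi$,

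$$\sigma_1|p\rangle=-s|q\rangle+m|q'\rangle,\qquad\sigma_2|p\rangle=i|q'\rangle,\qquad\sigma_3|p\rangle=m|p\rangle+s|p'\rangle.\tag{8}$$

The difference of mean energies is independent of $\mathbf u$:

$$\langle p|H_0|p\rangle-\langle q|H_0|q\rangle=2\Phi,\qquad\Phi=J_{33}+mn_3+sJ_{22}.\tag{9}$$

We choose the frames and $\chi$ to make $\Phi$ stationary. Rotating the electron frame, rotating the nuclear frame and varying $\chi$ give, line by line,

$$\begin{gathered}J_{23}=sJ_{32},\qquad J_{13}=0,\qquad sJ_{12}=0,\\J_{32}+mn_2=sJ_{23},\qquad J_{31}=-mn_1,\qquad sJ_{21}=0,\\sn_3=mJ_{22}.\end{gathered}\tag{10}$$

We call a stationary point *regular* if $s\ne0$ and $n_2=-mJ_{32}$. Equations (10) imply $m(n_2+mJ_{32})=0$, so the second condition is automatic unless $m=0$.

The global maximum of $\Phi$ exists by compactness, is positive, and is regular. Suppose first that $s=0$ there. Equations (10) give $J_{13}=J_{23}=J_{22}=0$. Rotations about $\mathbf e_3$ and $\mathbf f_3$ leave $\Phi$ maximal, so $J_{22}$ vanishes in all the rotated frames too. Only the third row of $J$ can then be nonzero, contradicting the rank assumption. Suppose next that $m=0$, so that $s=\pm1$. Rotating the frames about $\mathbf e_1$ and $\mathbf f_1$ by angles $\varphi$ and $s\varphi$ leaves $\Phi=J_{33}+sJ_{22}$ maximal. The last of Eqs. (10) then gives $n_3=0$ for every $\varphi$, and hence $n_2=0$, as required.

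At any regular stationary point we apply the field

$$\mathbf u=sn_1\,\mathbf e_1-mL\,\mathbf e_3,\qquad L=J_{11}/s.\tag{11}$$

To verify that it works, split $H_0$ into a part $H_+$ that commutes with $\tau_1$ and a part $H_-$ that anticommutes with it. Using Eq. (8), $\tau_3|p\rangle=\sigma_3|p\rangle$, $\tau_2=i\tau_1\tau_3$ and $J_{12}=J_{21}=J_{13}=0$, we find

$$\begin{aligned}H_+|p\rangle={}&(mu_3-sJ_{11})|p\rangle+(su_3+mJ_{11})|p'\rangle\\&+(n_1-su_1+mJ_{31})|q\rangle+(mu_1+sJ_{31})|q'\rangle,\\H_-|p\rangle={}&\Phi|p\rangle+(sn_3-mJ_{22})|p'\rangle\\&+i(mn_2-sJ_{23}+J_{32})|q\rangle+i(sn_2+mJ_{23})|q'\rangle.\end{aligned}$$

Equations (10) and (11), with regularity, reduce these to $H_+|p\rangle=-L|p\rangle$ and $H_-|p\rangle=\Phi|p\rangle$. Multiplying by $\tau_1$ gives the corresponding equations for $|q\rangle$, so

$$H_0|p\rangle=(\Phi-L)|p\rangle,\qquad H_0|q\rangle=-(\Phi+L)|q\rangle.\tag{12}$$

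This is a protected pair, with frequency $\nu=2\Phi$ and electron matrix element $\langle q|\sigma_1|p\rangle=-s\neq0$. Provided neither level is degenerate with a third, $\nu$ has no first-order response to any perturbation of the electron in Eq. (6).

Conversely, every protected pair arises from a stationary point of $\Phi$. Two states with the same reduced electron state are related by a nuclear unitary $U$. In the Schmidt basis, orthogonality reads $\cos^2\frac\chi2\,U_{\uparrow\uparrow}+\sin^2\frac\chi2\,U_{\downarrow\downarrow}=0$. Since $|U_{\uparrow\uparrow}|=|U_{\downarrow\downarrow}|$, both entries vanish if $m\ne0$. If $m=0$, then $U$ is traceless and the Schmidt axis can be chosen freely. In either case $U\propto\tau_1$ in a suitable frame, so the pair has the form (7). Mean energies are stationary at eigenstates, and therefore so is $\Phi$.

For a nucleus in the $xz$ mirror plane of the defect, the construction reduces to one variable. Take $\mathbf e_2=\mathbf f_2=\hat{\mathbf y}$, $\mathbf f_3=(\sin\vartheta,0,\cos\vartheta)$ and $\mathbf e_3=J\mathbf f_3/|J\mathbf f_3|$. Set $R=(n_3^2+J_{yy}^2)^{1/2}$, $m=n_3/R$ and $s=J_{yy}/R$. The only remaining condition is $J_{31}+mn_1=0$, which states that

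$$\Phi(\vartheta)=|J\mathbf f_3|+\left[(\mathbf n\cdot\mathbf f_3)^2+J_{yy}^2\right]^{1/2}\tag{13}$$

is stationary in $\vartheta$. Both its maximum and its minimum give protected pairs.

The residual noise then follows in closed form. In the basis $|p'\rangle,|q'\rangle$, the rest of the Hamiltonian is

$$H_0'=\begin{pmatrix}L+G&2n_1\\2n_1&L-G\end{pmatrix},\qquad G=J_{33}-R.\tag{14}$$

Any electron perturbation has the form $\mathbf v\cdot\boldsymbol\sigma$ up to a constant. By Eq. (8), it couples $|p\rangle$ to $-sv_1|q\rangle+sv_3|p'\rangle+(mv_1+iv_2)|q'\rangle$, and likewise with $p$ and $q$ exchanged. Inverting $E_{p,q}-H_0'$ gives the second-order shift

$$\delta\nu=\frac{s^2v_1^2}{\Phi}+\sum_\pm\pm\frac{(P_\pm\pm G)s^2v_3^2+(P_\pm\mp G)(m^2v_1^2+v_2^2)-4n_1ms\,v_1v_3}{P_\pm^2-G^2-4n_1^2},\tag{15}$$

where $P_\pm=2L\pm\Phi$. The pair is nondegenerate exactly when these denominators are nonzero.

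As an example, a first-shell ¹³C nucleus has $A_{xx}=189.3$, $A_{yy}=128.4$, $A_{zz}=128.9$ and $A_{xz}=A_{zx}=24.1$ MHz [16]. With $\gamma_nB=1.13$ MHz, this gives $\mathbf n=(-6.03,0,-32.79)$ MHz. The minimum of Eq. (13) lies at $\vartheta=-16.0^\circ$, where

$$\mathbf e_1=(0.944,0,0.330),\qquad\mathbf e_3=(-0.330,0,0.944),\qquad m=-0.550,\qquad s=0.835,$$

$$(J_{33},\,R,\,n_1,\,L)=(31.06,\ 54.34,\ -14.83,\ 81.14)\ \text{MHz}.$$

Equation (11) gives $\mathbf u=(-26.4,0,38.0)$ MHz, that is,

$$B_z\simeq1051\ \text{gauss},\qquad B_x\simeq-13\ \text{gauss},\qquad\nu\simeq171\ \text{MHz}.\tag{16}$$

The transverse component is needed because $A_{xz}\ne0$. The other two levels lie 39.2 and 114.6 MHz above $|p\rangle$. The transition has $|\langle q|S_x|p\rangle|=0.56$, compared with 0.71 for an ordinary NV line, so it can be driven at nearly the full electron Rabi frequency.

For magnetic noise, $\mathbf v=(b_x/\sqrt2,\,b_y/\sqrt2,\,b_z/2)$, and Eq. (15) becomes

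$$\delta\nu=\left(1.06\,b_x^2-3.71\,b_y^2-2.29\,b_z^2+5.71\,b_xb_z\right)\times10^{-3}\ \text{MHz}^{-1}.\tag{17}$$

Thus $(\mathrm{Tr}K^2)^{1/2}=6.0\times10^{-3}$ MHz⁻¹, and $b_0=0.7$ MHz gives $w\simeq4.2$ kHz. This is 17 times below the limit (5) and about 170 times below the value in a parallel field.

We next restore the level $m_s=+1$, which lies $\Delta=D+\beta_z\simeq5.8$ GHz higher. It couples to $m_s=0$ through $(F_x-iF_y)/\sqrt2$, where $\mathbf F=\boldsymbol\beta+A\mathbf I$. This coupling has norm 120 MHz, so the expansion parameter is $\epsilon=120\ \text{MHz}/\Delta\simeq0.02$. At leading order it changes the entries of $J$ and $\mathbf n$ by less than 0.5 MHz, which affects Eq. (17) at the level of a few percent. The matrix $K$ is invertible, so by the implicit function theorem an exact zero of $\mathbf g$ persists at a nearby field for sufficiently small $\epsilon$.

Small nonmagnetic slopes survive at that field. Since $S_z^2=-S_z+2|{+1}\rangle\langle{+1}|$, the slope with respect to $D$ is at most about $2\epsilon^2$. The cross term between $E$ and the coupling to $m_s=+1$ is $-E(\sigma_xF_x-\sigma_yF_y)/(\sqrt2\Delta)$. Evaluating it in the states (7) gives

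$$\frac{\partial\nu}{\partial E}\simeq\frac2\Delta\left(sJ_{yy}-J_{33}e_{3x}^2\right)=0.012.\tag{18}$$

The host nitrogen also couples through $\mathbf S$ and so does not shift $\nu$ at first order. For a chosen nitrogen sublevel it acts mainly as a field offset of less than 1 gauss, which can be tuned out. Table I collects the results.

**TABLE I.** Calculated sensitivities for $b_0=0.7$ MHz and $E=4.85$ MHz.

| Working point | $w$ (kHz) | Slope in $D$ | Slope in $E$ |
|---|---|---|---|
| Parallel field | 700 | 1 | $E/\beta_z$ |
| Optimal transverse field, Eq. (5) | 70 | 1 | 1 |
| Protected pair, Eq. (16) | 4.2 | $\lesssim10^{-3}$ | 0.012 |

The new point also improves on the later static schemes that use strongly allowed NV lines. A strained center at zero field [6,7] would need $E\simeq83$ MHz to reach the same $w$, and would keep unit slopes in $D$ and $E$. For the same ¹³C nucleus, the first anticrossing of Ref. [14] has a gap of 1.7 MHz. The second has a gap of at most about $\beta(A_{xx}+A_{yy})/D=9$ MHz. Their curvatures are therefore at least about 0.1 MHz⁻¹, more than 15 times ours.

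For quasistatic noise the initial dephasing time scales as $1/w$, so the gain over the optimal transverse field is 17. The secular model of Ref. [4] has $T_2\propto1/w^2$, and the gain is then about 280. That model omits noise-induced transitions, which we can include. Suppose the noise has correlation function $b_0^2e^{-|t|/t_c}$, with $1/t_c$ much larger than $w$ and much smaller than the level spacings. Integrating the frequency correlation function and adding half of the golden-rule escape rates gives

$$\frac1{T_2}=\left(b_0^2|\mathbf g|^2+b_0^4\,\mathrm{Tr}K^2\right)t_c+\frac{b_0^2\Lambda}{t_c},\qquad\Lambda=\sum_{k=p,q}\sum_{j\ne k}\frac{|\langle j|\mathbf S|k\rangle|^2}{(E_j-E_k)^2}.\tag{19}$$

At the 23 gauss transverse point, $\Lambda\simeq(11.2\ \text{MHz})^{-2}=8.0\times10^{-3}$ MHz⁻². For our pair, the squared matrix elements from each state sum to at most 5/4. Equations (8) and (14) give 0.31 for the one connecting $|p\rangle$ to the nearest level. Therefore

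$$\Lambda\le\left(\frac{0.31}{39.2^2}+\frac{0.94}{114.6^2}+\frac{1.25}{170.8^2}\right)\text{MHz}^{-2}\simeq3.2\times10^{-4}\ \text{MHz}^{-2}.$$

Relative to the transverse point, the first term of Eq. (19) falls by a factor of about 300 and the second by at least about 25.

Centers without a nearby ¹³C also have a protected pair, provided by the host ¹⁴N nucleus. The level structure is well known [17,18] and is of the Breit–Rabi type. For $E=0$ and an axial field, the nuclear terms are

$$A_\parallel S_zI_z+A_\perp(S_xI_x+S_yI_y)+QI_z^2-\nu_nI_z,\tag{20}$$

and $M=m_s+m_I$ is conserved. Write $\delta=D-\beta_z$ and $\ell=Q+\nu_n$. The sector $M=-1$ contains only the states $|m_s,m_I\rangle=|0,-1\rangle$ and $|{-1},0\rangle$, with energies $\ell$ and $\delta$ and coupling $A_\perp$. At $\delta=\ell$, near 1026 gauss, the eigenstates are $(|0,-1\rangle\pm|{-1},0\rangle)/\sqrt2$. No truncation has been made, so all eight slopes in Eq. (3) vanish exactly.

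The longitudinal curvature of this transition is $K_{zz}=1/(4|A_\perp|)$. Within $m_s=0,-1$, the operator $S_x$ maps the pair to $(|{-1},-1\rangle\pm|0,0\rangle)/2$. Hence $K_{xx}=K_{yy}=[h(|A_\perp|)-h(-|A_\perp|)]/4$, with

$$h(z)=\frac1{z-A_\parallel-\ell}+\left[z+\ell-\frac{A_\perp^2}{z+A_\parallel-Q+\nu_n}\right]^{-1}.\tag{21}$$

We take $(A_\parallel,A_\perp,Q)=(-2.14,-2.70,-5.01)$ MHz [19] and $\nu_n=0.32$ MHz. These give $K_{zz}=0.093$ MHz⁻¹ and $K_{xx}=-0.100$ MHz⁻¹. The nearest coupled level is only 1.3 MHz away, so this pair suits more dilute samples. At $b_0=0.07$ MHz it has $w=1.2$ kHz, whereas Eq. (5) allows no less than 5.0 kHz in an unstrained crystal.

A spin-1 nucleus can also remove the second-order response. This cannot happen in Eq. (15), where the coefficient of $v_1^2$ always differs from $m^2$ times that of $v_2^2$ by $s^2/\Phi$. Consider instead Eq. (20) within $m_s=0,-1$, with $A_\parallel=2Q$. The sector $M=0$ consists of $|0,0\rangle$ and $|{-1},1\rangle$, with energies $0$ and $\delta-\ell$ and coupling $A_\perp$. For every $\delta$ it is a copy of the sector $M=-1$, lowered by $\ell$. Corresponding levels of the two sectors are therefore separated by $\ell$ to all orders in $v_z$.

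At $\delta=\ell$, with $\eta=\pm1$ and $a=\eta A_\perp$, the corresponding states are

$$|p\rangle=\frac{|0,-1\rangle+\eta|{-1},0\rangle}{\sqrt2},\qquad|q\rangle=\frac{|0,0\rangle+\eta|{-1},1\rangle}{\sqrt2}.\tag{22}$$

Their energies are $\ell+a$ and $a$, and $|\langle q|S_x|p\rangle|=1/\sqrt8$. The operator $\sigma_x$ couples $|p\rangle$ to the levels at $\pm a$ with weight 1/4 each, and to $|{-1},-1\rangle$ at $2\ell+2Q$ with weight 1/2. It couples $|q\rangle$ to the levels at $\ell\pm a$ with weight 1/4 each, and to $|0,1\rangle$ at $2Q-\ell$ with weight 1/2. Summing these second-order terms gives

$$K_{xx}=K_{yy}=\frac1{4\ell}\left[1-\frac{\ell^2}{4a^2-\ell^2}+\frac{2\ell^2}{(a-2Q)^2-\ell^2}\right].\tag{23}$$

For $\nu_n=0$ the bracket passes through zero at $a/Q\simeq0.578$ and $-0.662$. All six levels are distinct there, and the sign changes persist for small $\nu_n/Q$.

Axial symmetry and the exact cancellation of $v_z$ imply $\nu-\ell=v_\perp^2\,C(v_z,v_\perp^2)$ with $C$ analytic. At either root $C(0,0)=0$, so

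$$\nu-\ell=O(v_\perp^2v_z)+O(v_\perp^4).\tag{24}$$

This undriven, electron-allowed transition has no first- or second-order response to any electron perturbation within $m_s=0,-1$. It is not realized by the ¹⁴NV center, which has $A_\parallel/Q\simeq0.43$. The two coupling ratios are instead a criterion for selecting other spin-1 defects or molecules.

Several effects outside our model will limit the gain in an experiment. These include spin-lattice relaxation, flip-flops with resonant spins, and noise in the hyperfine or quadrupole constants themselves. The factor of two measured in Ref. [4] fell well short of its calculated value, and our factors should likewise be read as comparisons within a stated noise model. We do not claim to exceed the times measured under continuous driving [3]. At natural abundance, Eq. (16) applies to the 1.1% of aligned centers with ¹³C at the selected site. The two protected states also have equal $m_s$ populations, which removes direct optical contrast [15]. They can be distinguished by a selective microwave pulse to $m_s=+1$, but we have not calculated the efficiency of optical initialization and readout at this field.

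In conclusion, the transverse-field method is close to the limit for a bare NV electron spin, and no static field protects such a spin from all noise channels. Entanglement with one nucleus near the GSLAC lifts both restrictions, at a field that follows from the stationary points of Eq. (9). For a first-shell ¹³C nucleus, this lowers the calculated magnetic frequency noise by a further factor of 17. It also reduces the slopes in $E$ and $D$ by about two and three orders of magnitude, while the transition remains strongly allowed. The construction applies to any spin-1 defect with an accessible level anticrossing and a suitably coupled nucleus.
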